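\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Distance-regular graphs with $c_2\geq 2$ have strictly monotone intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper is about repeated entries in the intersection array of a distance-regular graph (terminology is explained in Section 2, and more fully in \cite{bcn,DKT}). The numbers $c_i$ never decrease and the numbers $b_i$ never increase. If $c_2=1$, then there can be many repetitions, as in the Odd graphs, where the $c_i$ are $1,1,2,2,3,3,\ldots$. Among the open problems in the survey of Van Dam, Koolen and Tanaka \cite[Sect. 18]{DKT} is the question whether $c_2\geq 2$ forces the $c_i$ to increase strictly. For graphs with $c_2\geq 2$ the following partial answers are known.
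\begin{enumerate}
\item If the diameter is at least 3, then $c_3>c_2$ \cite[Thm 5.4.1]{bcn};
\item If $j\geq 2$ and the diameter is at least $2j$, then $c_{2j}>c_j$, by work of Bang, Hiraki and Koolen \cite{BHK};
\item If there is an induced quadrangle, then $c_{i+1}-b_{i+1}\geq c_i-b_i+a_1+2$, by Terwilliger \cite{T85}, so that at each step at least one of the two sequences moves;
\item If $a_1\leq c_2$, or if there is no induced $K_{2,1,1}$, then a double count shows that both sequences are strictly monotone, cf. \cite[Sect. 1.9]{bcn} and the proof of \cite[Thm 4.3]{C26}.
\end{enumerate}

Our first result bounds the gaps in both sequences from below in terms of an eigenvalue of a local graph.

\begin{theorem}\label{gap}
Let $\Gamma$ be a distance-regular graph with $n$ vertices, valency $k$ and diameter $D\geq 2$. For $1\leq i\leq D-1$ put
$$s_i=\sum_{j=0}^{i-1}k_j\,(b_j-b_i+c_i-c_j),\qquad t_i=\sum_{j=i+1}^{D}k_j\,(b_i-b_j+c_j-c_i).$$
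If some local graph of $\Gamma$ has an eigenvalue $-1-m$ with $m\geq 0$, then
$$\min\{c_{i+1}-c_i,\ b_{i-1}-b_i\}\ \geq\ \frac{s_it_i}{nk_ib_ic_i}\cdot\frac{(k+1)m-b_1}{m+b_1}.$$
The right-hand side is positive if $m\geq 1$.
\end{theorem}

{\bf Remark.} Terwilliger showed that the eigenvalues of a local graph are at least $-1-b_1/(\theta_1+1)$, where $\theta_1$ is the second largest eigenvalue of $\Gamma$, see \cite[Thm 4.4.3]{bcn}. By Theorem \ref{gap}, one repetition anywhere in the array allows $\theta_1$ to be replaced by $k$ in this bound. Like Terwilliger, we restrict a positive semi-definite matrix to the neighbourhood of a vertex. Our matrix is indexed by the edges and its columns lie in the cycle space, so the argument is also related to Garland's method \cite{G73} of studying harmonic cochains through links.

\medskip
With this bound we answer the question above, and also its analogue for the $b_i$.

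\begin{theorem}\label{main}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq 2$ and $c_2\geq 2$. Then
$$c_1<c_2<\cdots<c_D\qquad\mbox{and}\qquad b_0>b_1>\cdots>b_{D-1}.$$
\end{theorem}

{\bf Remarks.} (i) In the hypercubes all these gaps are equal to 1.\\
(ii) It is not enough to assume that the numbers $c_i$ are well defined. Replace each vertex of an Odd graph with valency at least 5 by two adjacent vertices, and each edge by a $K_{2,2}$. In the resulting regular graph the $c_i$ are well defined, and they are $1,2,4,4,\ldots$.

\medskip
Koolen \cite{K92} found two inequalities that hold at those places of the array where there is no repetition. By Theorem \ref{main}, they hold everywhere once $c_2\geq 2$.

\begin{theorem}\label{add}
Let $\Gamma$ be a distance-regular graph with valency $k$, diameter $D\geq 2$ and $c_2\geq 2$.

(i) If $i,j\geq 1$ and $i+j\leq D$, then $c_{i+j}\geq c_i+c_j$ and $b_i\geq b_{i+j}+c_j$.

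(ii) If $1\leq j\leq D$, then $\lfloor D/j\rfloor\leq k/c_j$.
\end{theorem}

For $j=2$, part (ii) gives $D\leq 2k/c_2+1$, which Chen \cite[Thm 1.3]{C26} proved for all amply regular graphs with $c_2\geq\max\{2,a_1\}$. For distance-regular graphs, (ii) provides such a bound for every $j$, with no condition on the numbers $a_i$.

Section 2 fixes the notation and contains two lemmas on matrices indexed by the neighbours of a vertex. Theorem \ref{gap} is proved in Section 3. Section 4 deals with the local graphs that have no eigenvalue at most $-2$, and Theorems \ref{main} and \ref{add} are deduced in Section 5. We close with three questions.

\section{Preliminaries and definitions}
Graphs are finite and have no loops or multiple edges. Let $\Gamma$ be a connected graph with vertex set $V$, distance function $d$ and diameter $D\geq 2$, and let $n=|V|$. We write $x\sim y$ for adjacency, $\Gamma_j(x)=\{y\in V\mid d(x,y)=j\}$ and $\Gamma(x)=\Gamma_1(x)$. The {\em local graph} $\Delta(x)$ is the subgraph induced on $\Gamma(x)$. The eigenvalues of a graph are those of its adjacency matrix. Identity and all-ones matrices are denoted by $I$ and $J$.

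The graph $\Gamma$ is {\em distance-regular} if, for $d(x,y)=j$, the numbers
$$c_j=|\Gamma_{j-1}(x)\cap\Gamma(y)|,\qquad a_j=|\Gamma_{j}(x)\cap\Gamma(y)|,\qquad b_j=|\Gamma_{j+1}(x)\cap\Gamma(y)|$$
depend only on $j$. We assume this from now on. Then $\Gamma$ has valency $k=b_0=1+a_1+b_1$, the local graphs are regular with valency $a_1$, and $k_j=|\Gamma_j(x)|$ does not depend on $x$. We use the following standard facts from \cite[Sect. 4.1]{bcn}. First,
\begin{equation}\label{mono}
0=c_0<c_1\leq\cdots\leq c_D,\qquad b_0\geq\cdots\geq b_{D-1}>b_D=0.
\end{equation}
Next, for $0\leq j\leq D-1$ and $x\sim w$,
\begin{equation}\label{count}
|\Gamma_j(x)\cap\Gamma_{j+1}(w)|=\frac{k_jb_j}{k}=\frac{k_{j+1}c_{j+1}}{k}.
\end{equation}
Finally, let $A_j$ be the $\{0,1\}$-matrix of the relation $d(x,y)=j$, and let $A=A_1$. The real span $\mathcal A$ of $A_0,\ldots,A_D$ is the {\em Bose-Mesner algebra}, and it consists of the polynomials in $A$. As $\Gamma$ is connected, the kernel of $L=kI-A$ is spanned by the all-ones vector. So there is a matrix $L^+\in\mathcal A$ with $LL^+=I-\frac1nJ$.

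Let $e_x$ $(x\in V)$ be the standard basis of $\mathbb R^V$. The {\em edge space} $\mathcal E$ is a Euclidean space of dimension $nk/2$ with a unit vector $e_{xy}$ for each ordered pair of adjacent vertices, such that $e_{yx}=-e_{xy}$ and vectors belonging to different edges are orthogonal. Define the linear map $N:\mathcal E\to\mathbb R^V$ by $Ne_{xy}=e_y-e_x$. Then
\begin{equation}\label{inc}
N^Te_x=-\sum_{w\sim x}e_{xw},\qquad NN^T=L,\qquad JN=0.
\end{equation}
Hence the symmetric operator $\Pi=N^TL^+N$ satisfies $N\Pi=N$ and $\Pi^2=\Pi$. Thus $I-\Pi$ is the orthogonal projection onto the kernel of $N$, the {\em cycle space} of $\Gamma$.

For the rest of this section fix a vertex $x$. The matrices below have rows and columns indexed by $\Gamma(x)$. For a symmetric operator $S$ on $\mathcal E$, let $S[x]$ be the matrix with $(w,w')$-entry $\langle e_{xw},Se_{xw'}\rangle$. It is positive semi-definite if $S$ is. Let $M$ be the adjacency matrix of $\Delta(x)$, and put
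$$K=\frac{1}{b_1}(J-I-M),\qquad R=2I+M-(a_1+2)K.$$
Then $K$ has diagonal entries 0 and row sums 1, while $R$ has diagonal entries 2 and row sums 0. So $\alpha R+\beta K$ has diagonal entries $2\alpha$ and row sums $\beta$.

\begin{lemma}\label{bm}
For each $F\in\mathcal A$ there are real numbers $\alpha$ and $\beta$, not depending on $x$, such that $(N^TFN)[x]=\alpha R+\beta K$.
\end{lemma}
\pf Write $F=\sum_j f_jA_j$. The $(w,w')$-entry of $(N^TFN)[x]$ is
$$(e_w-e_x)^TF(e_{w'}-e_x)=f_{d(w,w')}-2f_1+f_0.$$
So this matrix equals $(f_0-f_1)(2I+M)+b_1(f_0-2f_1+f_2)K$, and $2I+M=R+(a_1+2)K$.
\epf

We define symmetric matrices $P_j$ $(1\leq j\leq D)$ and $Q_j$ $(0\leq j\leq D-1)$ by
\begin{align*}
(P_j)_{ww'}&=\frac{k}{k_jc_j}\,|\Gamma_j(x)\cap\Gamma_{j-1}(w)\cap\Gamma_{j-1}(w')|,\\
(Q_j)_{ww'}&=\frac{k}{k_jb_j}\,|\Gamma_j(x)\cap\Gamma_{j+1}(w)\cap\Gamma_{j+1}(w')|.
\end{align*}
By (\ref{count}) their diagonal entries are 1. A vertex of $\Gamma_j(x)$ is at distance $j-1$ from $c_j$ neighbours of $x$, and at distance $j+1$ from $b_j$ of them. Hence $P_j$ has row sums $c_j$ and $Q_j$ has row sums $b_j$.

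\begin{lemma}\label{pq}
(i) For $0\leq j\leq D-1$ we have $P_{j+1}+Q_j=R+(c_{j+1}+b_j)K$.

(ii) For $1\leq i\leq D-1$ the matrices $P_{i+1}-P_i$ and $Q_{i-1}-Q_i$ have non-negative entries.
\end{lemma}
\pf (i) Let $B=A_0+\cdots+A_j$. For $w\sim x$, the vector $BNe_{xw}=B(e_w-e_x)$ has entry $1$ on $\Gamma_{j+1}(x)\cap\Gamma_j(w)$, entry $-1$ on $\Gamma_j(x)\cap\Gamma_{j+1}(w)$, and entry 0 elsewhere. Taking inner products of these vectors gives
$$(N^TB^2N)[x]=\frac{k_jb_j}{k}\,(P_{j+1}+Q_j).$$
By Lemma \ref{bm}, the matrix $P_{j+1}+Q_j$ is a linear combination of $R$ and $K$. Its diagonal entries are 2 and its row sums are $c_{j+1}+b_j$, which determines the coefficients.

(ii) Fix $w,w'\in\Gamma(x)$, and let $X_j$ and $Y_j$ be the sets counted in $(P_j)_{ww'}$ and $(Q_j)_{ww'}$, respectively. A vertex of $X_i$ has $b_i$ neighbours in $\Gamma_{i+1}(x)$, and they all lie in $X_{i+1}$. A vertex of $X_{i+1}$ is at distance $i$ from $w$, so it has at most $c_i$ neighbours in $X_i\subseteq\Gamma_{i-1}(w)$. Hence $b_i|X_i|\leq c_i|X_{i+1}|$, and
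$$(P_{i+1})_{ww'}=\frac{k|X_{i+1}|}{k_ib_i}\geq\frac{k|X_i|}{k_ic_i}=(P_i)_{ww'}.$$
In the same way, a vertex of $Y_i$ has $c_i$ neighbours in $Y_{i-1}$, and a vertex of $Y_{i-1}$ has at most $b_i$ neighbours in $Y_i\subseteq\Gamma_{i+1}(w)$. Hence
$$(Q_{i-1})_{ww'}=\frac{k|Y_{i-1}|}{k_ic_i}\geq\frac{k|Y_i|}{k_ib_i}=(Q_i)_{ww'},$$
as required.
\epf

\section{Proof of Theorem 1.1}
The proof uses an operator on the edge space that links the first and the last edge of each geodesic of length $i+1$. Its square can be computed around a vertex, and its action on the orthogonal complement of the cycle space is described by the Bose-Mesner algebra.

\medskip\noindent
{\bf Proof of Theorem \ref{gap}:}\\
Fix $i$ with $1\leq i\leq D-1$. For $x\sim w$ and $y\sim z$ put
$$\tau(x,w;y,z)=\begin{cases}\ \ 1&\mbox{if }\{d(x,y),d(w,z)\}=\{i-1,i+1\},\\ -1&\mbox{if }\{d(x,z),d(w,y)\}=\{i-1,i+1\},\\ \ \ 0&\mbox{otherwise.}\end{cases}$$
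By the triangle inequality, the first case implies $d(x,z)=d(w,y)=i$, and the second implies $d(x,y)=d(w,z)=i$. In particular the two cases exclude each other. The function $\tau$ changes sign when $x$ and $w$, or $y$ and $z$, are interchanged, and $\tau(x,w;y,z)=\tau(y,z;x,w)$. So there is a symmetric operator $T$ on $\mathcal E$ with
$$\langle e_{xw},Te_{yz}\rangle=\tau(x,w;y,z).$$
Put $\kappa=k_ib_ic_i/k$. For a vertex $x$, the symbols $P_j,Q_j,R,K$ denote the matrices of Section 2 formed at $x$.

\medskip\noindent
{\bf Claim 1}\\
For every vertex $x$ we have $T^2[x]=\kappa(P_i+Q_i)$. In particular $\tr T^2=nk_ib_ic_i$.\\
{\bf Proof of Claim 1.}\\
Let $w\sim x$. An edge that occurs in $Te_{xw}$ has exactly one end in $\Gamma_i(x)$. If we call this end $y$, then we are in the second case of the definition of $\tau$. Therefore
$$Te_{xw}=\sum_{y\in\Gamma_i(x)\cap\Gamma_{i-1}(w)}\ \sum_{z\in\Gamma_{i+1}(x)\cap\Gamma(y)}e_{zy}\ +\sum_{y\in\Gamma_i(x)\cap\Gamma_{i+1}(w)}\ \sum_{z\in\Gamma_{i-1}(x)\cap\Gamma(y)}e_{zy}.$$
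The inner sums have $b_i$ and $c_i$ terms, respectively, and do not depend on $w$. The vectors $e_{zy}$ with $y\in\Gamma_i(x)$ and $z\in\Gamma(y)\setminus\Gamma_i(x)$ are orthonormal. Hence, for $w,w'\in\Gamma(x)$,
$$\langle Te_{xw},Te_{xw'}\rangle=b_i\,\frac{k_ic_i}{k}\,(P_i)_{ww'}+c_i\,\frac{k_ib_i}{k}\,(Q_i)_{ww'}.$$
This is the first statement. It shows that all $nk/2$ diagonal entries of $T^2$ equal $2\kappa$, which gives the second.
\epf

Let $G=b_i(A_0+\cdots+A_{i-1})+c_i(A_{i+1}+\cdots+A_D)\in\mathcal A$.

\medskip\noindent
{\bf Claim 2}\\
We have $NT=GN$.\\
{\bf Proof of Claim 2.}\\
Apply both sides to $e_{xw}$ and take the entry at a vertex $y$. By (\ref{inc}), we have to show that
\begin{equation}\label{div}
-\sum_{z\sim y}\tau(x,w;y,z)=G_{yw}-G_{yx}.
\end{equation}
If $d(x,y)$ and $d(w,y)$ are both equal to $i$, both smaller than $i$ or both larger than $i$, then both sides of (\ref{div}) vanish. Otherwise exactly one of them equals $i$. As both sides change sign when $x$ and $w$ are interchanged, we may assume that $d(x,y)=i$, so that $G_{yx}=0$.

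If $d(w,y)=i-1$, then $\tau(x,w;y,z)$ is $-1$ for the $b_i$ neighbours $z$ of $y$ in $\Gamma_{i+1}(x)$ and 0 for the others, so both sides equal $b_i$. If $d(w,y)=i+1$, then it is $-1$ for the $c_i$ neighbours $z$ of $y$ in $\Gamma_{i-1}(x)$ and 0 for the others, so both sides equal $c_i$.
\epf

Now consider the positive semi-definite operator $H=T(I-\Pi)T$. From Claim 2 and $N\Pi=N$ we get
\begin{equation}\label{H}
H=T^2-N^T(GL^+G)N,\qquad NH=GN(I-\Pi)T=0.
\end{equation}

\noindent
{\bf Claim 3}\\
We have $\tr H=s_it_i>0$.\\
{\bf Proof of Claim 3.}\\
Write $b=b_i$, $c=c_i$, $p=\sum_{j<i}k_j$ and $q=\sum_{j>i}k_j$, so that $n=p+k_i+q$. Each row of $G$ has $p$ entries $b$, $q$ entries $c$ and $k_i$ zeros. As $\mathcal A$ is commutative and $NN^T=L$,
$$\tr\big(N^TGL^+GN\big)=\tr\Big(G^2\big(I-\tfrac1nJ\big)\Big)=n(b^2p+c^2q)-(bp+cq)^2.$$
Together with Claim 1 this gives
\begin{align*}
\tr H&=(p+k_i+q)(bck_i-b^2p-c^2q)+(bp+cq)^2\\
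&=bck_i^2-b(b-c)k_ip+c(b-c)k_iq-(b-c)^2pq\\
&=\big(ck_i-(b-c)p\big)\big(bk_i+(b-c)q\big).
\end{align*}
Since $k_jb_j=k_{j+1}c_{j+1}$, we have $\sum_{j<i}k_j(b_j-c_j)=ck_i$ and $\sum_{j>i}k_j(c_j-b_j)=bk_i$. So the two factors are $s_i$ and $t_i$. By (\ref{mono}), all terms in the sums defining $s_i$ and $t_i$ are non-negative, and the terms with $j=0$ and $j=D$ are positive.
\epf

Put $\gamma=s_it_i/(nk_ib_ic_i)$.

\medskip\noindent
{\bf Claim 4}\\
For every vertex $x$ we have
\begin{align*}
\kappa^{-1}H[x]&=\gamma R+(c_{i+1}-c_i)K-(P_{i+1}-P_i)\\
&=\gamma R+(b_{i-1}-b_i)K-(Q_{i-1}-Q_i).
\end{align*}
{\bf Proof of Claim 4.}\\
By (\ref{H}), Claim 1 and Lemma \ref{bm}, there are real numbers $\alpha$ and $\beta$, not depending on $x$, with
$$\kappa^{-1}H[x]=P_i+Q_i-\alpha R-\beta K.$$
So every diagonal entry of $H$ equals $2\kappa(1-\alpha)$, and $\tr H=nk_ib_ic_i(1-\alpha)$. Claim 3 now gives $\alpha=1-\gamma$. By (\ref{inc}) and (\ref{H}),
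$$H\sum_{w\sim x}e_{xw}=-HN^Te_x=-(NH)^Te_x=0.$$
So $H[x]$ has row sums 0, which gives $\beta=c_i+b_i$. Thus
$$\kappa^{-1}H[x]=\gamma R+P_i+Q_i-R-(c_i+b_i)K.$$
Lemma \ref{pq}(i), for $j=i$ and for $j=i-1$, states that
$$Q_i=R+(c_{i+1}+b_i)K-P_{i+1},\qquad P_i=R+(c_i+b_{i-1})K-Q_{i-1}.$$
Substituting one or the other of these yields the two expressions.
\epf

Finally, let $x$ be a vertex such that $\Delta(x)$ has the eigenvalue $-1-m$, and let $v$ be a corresponding unit eigenvector. As $-1-m\neq a_1$, we have $Jv=0$. Hence
$$v^TKv=\frac{m}{b_1},\qquad v^TRv=1-m-\frac{(a_1+2)m}{b_1}=\frac{b_1-(k+1)m}{b_1}.$$
Let $(\delta,W)$ be either of the pairs $(c_{i+1}-c_i,\,P_{i+1}-P_i)$ and $(b_{i-1}-b_i,\,Q_{i-1}-Q_i)$. By Lemma \ref{pq}(ii), $W$ is a symmetric matrix with non-negative entries and row sums $\delta$, so $v^TWv\geq-\delta$. Since $H[x]$ is positive semi-definite, Claim 4 gives
$$0\ \leq\ \kappa^{-1}v^TH[x]v\ \leq\ \gamma\,\frac{b_1-(k+1)m}{b_1}+\frac{\delta m}{b_1}+\delta.$$
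That is, $\delta(m+b_1)\geq\gamma\big((k+1)m-b_1\big)$, which is the required inequality. Its right-hand side is positive for $m\geq 1$, because $\gamma>0$ and $b_1<k$.
\epf

\section{The case of local eigenvalues larger than $-2$}
It remains to consider local graphs without an eigenvalue at most $-2$. This is the only place where $c_2\geq 2$ is needed.

\begin{prop}\label{small}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq 2$ and $c_2\geq 2$. Suppose that, for some vertex $y$, all eigenvalues of $\Delta(y)$ are larger than $-2$. Then $c_{i+1}>c_i$ and $b_{i-1}>b_i$ for $1\leq i\leq D-1$.
\end{prop}

The following classification reduces the proposition to the known double count mentioned in the introduction, which we write out.

\begin{theorem}{\em (Doob and Cvetkovi\'c \cite{DC79}, see also \cite[Cor. 3.12.3]{bcn})}\label{dc}
A connected regular graph with smallest eigenvalue larger than $-2$ is a complete graph or an odd cycle.
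\end{theorem}

\noindent{\bf Proof of Proposition \ref{small}:}
The components of $\Delta(y)$ are regular with valency $a_1$. By Theorem \ref{dc}, either they are all complete, or $a_1=2\leq c_2$.

Take $x\in\Gamma_i(y)$, $\varepsilon\in\{1,-1\}$ and $z\in\Gamma_{i+\varepsilon}(x)\cap\Gamma(y)$. We count the edges between
$$U=\Gamma_{i-\varepsilon}(x)\cap\Gamma(y)\qquad\mbox{and}\qquad Y=\big(\Gamma_i(x)\cap\Gamma(z)\big)\setminus\{y\}.$$
A vertex $u\in U$ is at distance 2 from $z$, and the $c_2$ common neighbours of $u$ and $z$ lie in $\Gamma_i(x)$. One of them is $y$, so $u$ has exactly $c_2-1$ neighbours in $Y$.

We claim that a vertex $y'\in Y$ has at most $c_2-1$ neighbours in $U$. These are common neighbours of $y$ and $y'$, and $z$ is a further common neighbour. This proves the claim if $y'\not\sim y$, and also if $a_1\leq c_2$. In the remaining case $y'\sim y$ and the components of $\Delta(y)$ are complete. Then $y'$ has no neighbour $u\in U$, since $u,y',z$ would be an induced path in $\Delta(y)$.

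Hence $(c_2-1)|U|\leq(c_2-1)|Y|$, and so $|U|\leq|Y|$. For $\varepsilon=1$ this reads $c_i\leq c_{i+1}-1$, and for $\varepsilon=-1$ it reads $b_i\leq b_{i-1}-1$.
\epf

\section{Proofs of Theorems 1.2 and 1.3}
We first combine the two preceding sections.

\medskip\noindent
{\bf Proof of Theorem \ref{main}:} Let $y$ be a vertex and $1\leq i\leq D-1$. If $\Delta(y)$ has an eigenvalue at most $-2$, then Theorem \ref{gap} applies with $m\geq 1$ and gives $c_{i+1}>c_i$ and $b_{i-1}>b_i$. If not, then Proposition \ref{small} gives the same conclusion.
\epf

For Theorem \ref{add} we need Koolen's inequalities. Their proof is short, so we include it.

\begin{lemma}{\em (Koolen \cite{K92})}\label{koolen}
Let $\Gamma$ be a distance-regular graph with diameter $D$, let $i,j\geq 1$, and suppose that $\ell=i+j\leq D$.

(i) If $c_\ell>c_{\ell-1}$, then $c_\ell\geq c_i+c_j$.

(ii) If $b_i>b_{i+1}$, then $b_i\geq b_\ell+c_j$.
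\end{lemma}
\pf Choose vertices with $d(x,y)=i$, $d(y,z)=j$ and $d(x,z)=\ell$. We use twice that an independent set in a regular graph of positive valency contains at most half of the vertices.

(i) Form a bipartite graph whose sides are disjoint copies of $\Gamma(x)\cap\Gamma_{\ell-1}(z)$ and $\Gamma(z)\cap\Gamma_{\ell-1}(x)$, joining $u$ and $u'$ if $d(u,u')\neq\ell-2$. It has $2c_\ell$ vertices and is regular with valency $c_\ell-c_{\ell-1}$. The subset $\Gamma(x)\cap\Gamma_{i-1}(y)$ of the first side and the subset $\Gamma(z)\cap\Gamma_{j-1}(y)$ of the second together form an independent set of size $c_i+c_j$.

(ii) Now take as sides disjoint copies of $\Gamma(x)\cap\Gamma_{i+1}(y)$ and $\Gamma(y)\cap\Gamma_{i+1}(x)$, joining $u$ and $u'$ if $d(u,u')\neq i+2$. This graph has $2b_i$ vertices and is regular with valency $b_i-b_{i+1}$. The subset $\Gamma(x)\cap\Gamma_{\ell+1}(z)$ of the first side and the subset $\Gamma(y)\cap\Gamma_{j-1}(z)$ of the second together form an independent set of size $b_\ell+c_j$.
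\epf

\noindent
{\bf Proof of Theorem \ref{add}:} (i): By Theorem \ref{main} and $b_{D-1}>b_D=0$, the hypotheses in both parts of Lemma \ref{koolen} are always satisfied.

(ii): Let $r=\lfloor D/j\rfloor$. Repeated use of (i) gives $rc_j\leq c_{rj}\leq k$.
\epf

\section{Open problems}
The following questions are not answered by our results.
\begin{enumerate}
\item Suppose that $c_r=1<c_{r+1}$. Is $c_{i+r}>c_i$ for $1\leq i\leq D-r$? Theorem \ref{main} settles the case $r=1$.
\item Which distance-regular graphs with $c_2\geq 2$ have $c_{i+1}=c_i+1$ for some $i$ with $2\leq i\leq D-2$?
\item Terwilliger's finiteness conjecture \cite{T83} predicts that a connected amply regular graph with finite valency and $c_2\geq 2$ is finite. Chen \cite[Thm 1.5]{C26} proved this for $c_2>7$. Is there a form of Theorem \ref{gap} that does not rely on the Bose-Mesner algebra and covers the remaining values?
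\end{enumerate}

\end{document}
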